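\documentclass[11pt]{amsart}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}

\begin{document}

\title{Plane Curves and Normal Rulings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ng's theorem that arbitrarily many
plane curves can share a framed conormal knot type without being
safely homotopic. The curves are given by one formula, and contact
homology is not used.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Ng \cite{Ng}, which says
that knot theory alone cannot classify plane curves without dangerous
self-tangencies. By a plane curve we mean an oriented immersed circle
in $\R^2$.

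\begin{definition}
A \textit{dangerous self-tangency} occurs when a plane curve passes
twice through a point with the same unit tangent vector. A
\textit{safe homotopy} is a regular homotopy during which this never
happens.
\end{definition}

Arnold \cite{Ar} observed that a curve without dangerous
self-tangencies lifts to a Legendrian knot in a solid torus, its
\textit{conormal knot}, and that a safe homotopy lifts to a Legendrian
isotopy. The framed type of the conormal knot is therefore an
invariant of safe homotopy. It determines both the Whitney index and
Arnold's invariant $J^+$. Ng showed that it is not a complete
invariant, and we prove his result in the following form.

\begin{theorem}[see Propositions~\ref{prop:framed}
and~\ref{prop:distinct}]
\label{thm:main}
For every $m\geq 1$ there are $2^m$ plane curves without dangerous
self-tangencies whose conormal knots all have the same framed knot
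type but are pairwise not Legendrian isotopic. In particular, no two
of the curves are safely homotopic. The curves can be chosen to have
no inflection points.
\end{theorem}

Ng's proof draws the conormal fronts of a family of connected sums,
forms their Legendrian satellites in $\R^3$, and compares the
linearized contact homologies \cite{Che} of the satellites. We use
different curves. Up to a constant, their support functions are
\[
\pm g(x) \pm \eps\, g(x/6) \pm \eps^2 g(x/6^2) \pm \cdots
\pm \eps^{m-1} g(x/6^{m-1})
\]
for a single function $g$ of period $6$. Moving the signs around the
unit circle in $\C$ gives the framed isotopies. On the other hand,
changing a sign turns upside down a certain four-component link in a
finite cover of the solid torus. No Legendrian isotopy can do this:
once two horizontal lines are added, one position of the link has a
ruling and the other does not. Apart from general position, the only
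result we quote without proof is the Reidemeister theorem for fronts.

Rulings are due to Chekanov and Pushkar \cite{CP} and to Fuchs
\cite{Fu}, and their invariance is a theorem of \cite{CP}. We include
a proof of the case we need. The closest precedent for our
obstruction is Traynor's theorem \cite{Tr} that two parallel
horizontal circles cannot be interchanged by a Legendrian isotopy,
together with Rutherford's generalization of it
\cite[\S4.1]{Ru}. Adding a distant component to a front, and using it
to control Maslov potentials, are both devices of Rutherford's. Those
results concern links. What we add is the family of knots above, and a
way to find such a link in their covers.

Section~\ref{ssec:conormal} turns periodic functions into plane
curves, and Section~\ref{ssec:rulings} reviews rulings. The function
$g$ is constructed in Section~\ref{ssec:link}, and
Theorem~\ref{thm:main} is proved in Section~\ref{ssec:curves}.

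\section{Results and Proofs}

\subsection{The conormal knot}
\label{ssec:conormal}

Identify $\R^2$ with $\C$. The conormal knot of a plane curve consists
of the pairs $(q,e^{2\pi ix})$, where $q$ is a point of the curve and
$e^{2\pi ix}$ is $i$ times the unit tangent vector at $q$. Define
$y,z\in\R$ by
\[
z+\frac{iy}{2\pi}=q\,e^{-2\pi ix}.
\]
These are the coordinates of \cite{Ng} with the angle rescaled. They
place the conormal knot in $\J^1(\R/\Z)=(\R/\Z)\times\R^2$, where it
is Legendrian for the contact form $dz-y\,dx$. It is embedded exactly
when the curve has no dangerous self-tangency, and its contact framing
is given by $\partial_z$.

For a smooth function $H\colon\R/N\Z\to\R$, with $N$ a positive
integer, let $K(H)$ be the closed Legendrian curve
$x\mapsto(x\bmod 1,\,H'(x),\,H(x))$.

\begin{proposition}
\label{prop:support}
For large $R$, the curve $K(H-R)$ is the conormal lift of a plane
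curve without inflection points.
\end{proposition}

\begin{proof}
Set $q(x)=\bigl(H-R+iH'/2\pi\bigr)e^{2\pi ix}$. Then
\[
q'(x)=2\pi i\,\bigl(H-R+H''/4\pi^2\bigr)e^{2\pi ix}.
\]
For large $R$ the real factor in parentheses is negative, so $q$ is an
immersion with unit tangent vector $-ie^{2\pi ix}$.
\end{proof}

Vertical translation is a Legendrian isotopy. So it remains to find
$2^m$ functions $H$ for which the curves $K(H)$ are embedded, framed
isotopic, and pairwise not Legendrian isotopic.

\subsection{Rulings}
\label{ssec:rulings}

The \textit{front} of a Legendrian link in the $1$-jet space of a
circle is its projection to the $xz$ cylinder. It is \textit{generic}
if its only singular points are cusps and transverse crossings, no two
with the same $x$ coordinate. Cutting the link at the cusps divides it
into \textit{strands}. A \textit{Maslov potential} assigns an integer
to each strand, so that at every cusp the upper strand has potential
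one greater than the lower.

Given a potential, a \textit{matching} over a nonsingular value of $x$
divides the points of the front over $x$ into pairs, so that in each
pair the upper point has potential one greater than the lower. Two
pairs are \textit{interlaced} if their points alternate along the
vertical line.

\begin{definition}
A (graded normal) \textit{ruling} is a choice of matching over each
nonsingular $x$ in which the pairs continue along the strands, except
as follows.
\begin{itemize}
\item Near a cusp, the two strands ending there must be paired with
each other.
\item A crossing may be a \textit{switch}, where the two crossing
strands trade partners. This is allowed only if the two strands have
equal potential and their pairs are not interlaced.
\end{itemize}
\end{definition}

If the points over $x$ are numbered from the top, then a switch leaves
the matching unchanged. Note also that two paired strands can never
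cross, since the upper one would become the lower.

By the Reidemeister theorem for fronts \cite{Sw} (see
\cite[\S2]{Ru} for the solid torus), a Legendrian isotopy between
links with generic fronts can be perturbed so that the front stays
generic apart from finitely many of the following moves:
\begin{itemize}
\item[(0)] two singular points at different heights pass through the
same vertical line;
\item[(I)] a swallowtail, with two cusps and one crossing, appears or
disappears;
\item[(II)] a cusp passes through a strand;
\item[(III)] a strand passes through a crossing.
\end{itemize}
A Maslov potential extends uniquely through each move.

\begin{proposition}[Chekanov--Pushkar \cite{CP}]
\label{prop:invariance}
The existence of a ruling is preserved by Legendrian isotopy, the
potential being carried along.
\end{proposition}

\begin{proof}
A move takes place in a thin vertical strip with no other singular
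points. We check that the same matchings on the two edges of the strip
can be joined across it before and after the move. In (I)--(III) we
number the three local positions $1,2,3$ from the top, and treat each
move up to reflection.

(0) The only question is whether a switch allowed at one singular
point remains allowed after passing the other. This is clear unless
both points are crossings and the two strands of one are paired with
the two strands of the other. Those two pairs are then either nested
or interlaced. Each crossing interchanges these two states, or may
leave the nested state alone if the two pairs carry the same
potentials. The two crossings act in the same way, so their order does
not matter.

(I) Both cusps join positions $2$ and $3$, and the crossing between
them involves positions $1$ and $2$. So it must be a switch. The
switch is allowed, because both crossing strands have potential one
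greater than the third strand, and a pair of adjacent points is
interlaced with nothing. The matching outside the swallowtail is
unchanged.

(II) The cusp joins positions $2$ and $3$. Moving away from it, we meet
a crossing of $1$ and $2$, and then a crossing of $2$ and $3$. The
first is not a switch, or else paired strands would cross at the
second. Hence $1$ is paired with $3$ between the crossings. This pair
is interlaced with the pair containing $2$, so the second crossing is
not a switch either. Thus all pairs follow the strands, just as when
the two crossings are absent.

(III) Suppose first that two of the three strands are paired with each
other. On either side of the middle crossing, any two adjacent strands
are about to cross or have just crossed, so the pair occupies
positions $1$ and $3$. The middle crossing is then a switch with
interlaced pairs, which is forbidden. This applies both before and
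after the move.

Otherwise the three strands have three outside partners. Label the
partners $1,2,3$ in the order in which we meet them on going down from
the three strands and returning from above through infinity. Record
the matching by the word of labels read down the three strands. Two of
the pairs fail to be interlaced exactly when their labels decrease. So
a crossing transposes two adjacent letters, but may leave them alone
if they decrease and the potentials agree.

If the potentials are not all equal, then at most one crossing can be
a switch. The two strands concerned reach it with their labels in the
original order, so the move changes nothing. If the potentials are all
equal, then both sequences of three crossings give the following
outcomes.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
123 & 321 & 231 & 132,\ 231,\ 312,\ 321\\
213 & 312,\ 321 & 312 & 213,\ 231,\ 312,\ 321\\
132 & 231,\ 321 & 321 & \text{all six words}
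\end{array}
\]
(This is a shadow of the braid relation in the Hecke algebra.)
\end{proof}

\subsection{A link that cannot be turned over}
\label{ssec:link}

We build $g$ from a sawtooth and a square wave. Take the continuous
function of period $3$ that equals $-3t$ on $[-\frac12,\frac12]$ and
has slope $\frac32$ on $[\frac12,\frac52]$. Smooth its corners
slightly, and call the result $f$. Then
\[
f(t+1)-f(t)<2\ \text{ for all } t,\qquad
f(-\tfrac12)-f(\tfrac12)>2,\qquad
f(-1)>f(0)>f(1).
\]
Choose $0<\delta<\frac12$ so that $f(t-1)>f(t)>f(t+1)$ on
$I=[-\delta,\delta]$. Let $w$ be a smooth function with
$w(t+3)=-w(t)$ and $|w|\leq1$, which equals $1$ on $[\delta,3-\delta]$
and has exactly three zeros in $I$, all simple. Set $g=f+w$, a
function of period $6$, and
\[
u(t)=\max\{g(t),g(t+3)\},\qquad l(t)=\min\{g(t),g(t+3)\}.
\]
The functions $u=f+|w|$ and $l=f-|w|$ have period $3$, and they
satisfy:
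\begin{itemize}
\item[(a)] $u=l$ at exactly three points modulo $3$, all interior to
$I$;
\item[(b)] $l(t)>l(t+1)$ for $t\in I$, and $u(t)>u(t+1)$ for
$t\in I-1$;
\item[(c)] $u(t)>l(t+1)$ for all $t$;
\item[(d)] $l(-\frac12)>u(\frac12)$.
\end{itemize}
Indeed, (b) follows from the choice of $I$, since $|w|\leq 1$ on $I$
and $|w|=1$ on $I\pm1$. Where (b) applies it implies (c), and
elsewhere $u(t)-l(t+1)=2+f(t)-f(t+1)>0$. Finally,
$l(-\frac12)-u(\frac12)=f(-\frac12)-f(\frac12)-2>0$.

Properties (a)--(d) survive $C^1$-small perturbations of $g$, so we
may also assume:
\begin{itemize}
\item[(e)] the six graphs of $g(t+b)$, $b\in\Z/6$, meet only in
transverse crossings, no two over the same $t$.
\end{itemize}
This is general position: a failure of (e) imposes two independent
conditions on the $1$-jets of $g$ at the points $t+b$, and there is
only one parameter $t$.

For $M\geq1$, let $L_\pm\subset\J^1(\R/6M\Z)$ be the link formed by
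the $1$-jets of the four functions $\pm g(t+b)$, $b=0,3,1,4$.

\begin{proposition}
\label{prop:link}
No Legendrian isotopy takes $L_+$ to $L_-$ preserving the labels $b$.
\end{proposition}

\begin{proof}
Suppose there is one. Add two fixed horizontal lines $\top$ and
$\bot$, above and below all fronts of the isotopy. At the start, give
potential $1$ to $\top$ and to the graphs $b=0,3$. Give potential $0$
to $\bot$ and to the graphs $b=1,4$.

Each graph ends with the potential it began with. To see this, delete
all components except that graph and the line of the other potential.
The remaining front has a ruling at the start, hence also at the end,
and this fixes the final potential of the graph.

The final front has no ruling. Indeed, by (d), near $t=-\frac12$ the
graphs $b=0,3$ of $L_-$ lie below the graphs $b=1,4$. Both have
potential $1$, and the only possible partner for either is $\bot$.

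However, the initial front does have a ruling. Over $t$, the graphs
$b=0,3$ have heights $S^+=u(t)$ and $S^-=l(t)$, and the graphs $b=1,4$
have heights $T^+=u(t+1)$ and $T^-=l(t+1)$. By (a), the crossings of
$S^+$ with $S^-$ come in triples, one in each interval $I+3n$. Those
of $T^+$ with $T^-$ come in triples, one in each interval $I-1+3n$.
Use the following matchings, where ``within a triple'' means between
its first and third crossings.
\[
\begin{array}{l@{\qquad}ccc}
\text{within an $S$ triple:} & (\top,T^+) & (S^-,T^-) & (S^+,\bot)\\
\text{within a $T$ triple:}  & (\top,T^-) & (S^+,T^+) & (S^-,\bot)\\
\text{elsewhere:}            & (\top,T^+) & (S^+,T^-) & (S^-,\bot)
\end{array}
\]
By (b) and (c), the first point of each pair lies above the second.
The pairs follow the strands at every crossing of an $S$ with a $T$.
They also do so at the first and third crossings of a triple, where
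the strands exchange the superscripts $\pm$. The second crossing of a
triple is a switch. It is allowed because the two pairs involved are
nested: $S^+>S^->T^->\bot$ in the first row, and $\top>S^+>T^+>T^-$ in
the second. This contradicts Proposition~\ref{prop:invariance}.
\end{proof}

\subsection{Nonhomotopic plane curves}
\label{ssec:curves}

Fix $m\geq1$. Put $N=6^m$ and $g_j(x)=g(x/6^j)$. For
$s=(s_0,\dots,s_{m-1})\in\C^m$, define functions on $\R/N\Z$ by
\[
H_s=\sum_{j=0}^{m-1}s_j\eps^jg_j,\qquad Z_s=H_s+iH_s'.
\]
We choose $\eps>0$ so small that, for all $x$ and all $0\leq k<m$,
\begin{equation}
\label{eq:apart}
Z_s(x+6^kb)\neq Z_s(x)\quad\text{if } b\in\Z\setminus6\Z,\
|s_k|=1,\text{ and all } |s_j|\leq1.
\end{equation}
This is possible. In the difference of the two sides, the terms with
$j<k$ cancel by periodicity, and those with $j>k$ are
$O(\eps^{k+1})$. The term $j=k$ has modulus at least a positive
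constant times $\eps^k$, because by (e) the graphs of $g(t)$ and
$g(t+b)$ are nowhere tangent.

For $s\in\{\pm1\}^m$, write $K_s=K(H_s)$.

\begin{proposition}
\label{prop:framed}
The $2^m$ curves $K_s$ are embedded and have the same framed knot
type.
\end{proposition}

\begin{proof}
Use $z+iy$ to identify $\J^1(\R/\Z)$ with $(\R/\Z)\times\C$. For $s$
in the torus $|s_0|=\dots=|s_{m-1}|=1$, consider the closed curve
$x\mapsto(x\bmod1,Z_s(x))$. Every integer not divisible by $N$ has the
form $6^kb$ with $k<m$ and $b\notin6\Z$, so this curve is embedded by
\eqref{eq:apart}. It is transverse to the planes of constant $x$, so
$\partial_z$ frames it. For $s\in\{\pm1\}^m$ it is $K_s$ with its
contact framing, and the torus is connected.
\end{proof}

\begin{proposition}
\label{prop:distinct}
If $s\neq s'$, then $K_s$ and $K_{s'}$ are not Legendrian isotopic.
\end{proposition}

\begin{proof}
Say $s_k=1$ and $s'_k=-1$, and suppose there is an isotopy. The
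preimage of $K_s$ in the $N$-fold cover $\J^1(\R/N\Z)$ has components
$\Lambda_a(s)$, $a\in\Z/N$, the $1$-jets of the functions $H_s(x+a)$.
The lifted isotopy commutes with the deck transformations, so it takes
$\Lambda_a(s)$ to $\Lambda_{a+c}(s')$ for some $c$ independent of $a$.
Following it by a translation in $x$, we may assume that $c=0$.

Keep only the four components with $a=6^kb$, $b=0,3,1,4$. By
\eqref{eq:apart}, they stay disjoint as we shrink all $s_j$ with
$j\neq k$ to zero through real values, and likewise for $s'$. We
obtain a Legendrian isotopy, preserving $b$, from the $1$-jets of
$\eps^kg(x/6^k+b)$ to those of $-\eps^kg(x/6^k+b)$. After rescaling
the coordinates, this is an isotopy from $L_+$ to $L_-$ with
$6M=6^{m-k}$, contrary to Proposition~\ref{prop:link}.
\end{proof}

Propositions~\ref{prop:support}, \ref{prop:framed}
and~\ref{prop:distinct} together prove Theorem~\ref{thm:main}. The
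fronts of the $K_s$ have no cusps, so these knots all have rotation
number $0$, and hence all their classical invariants agree.

We close with a remark on the literature. The knots $K_s$ are closures
of positive braids, with Thurston--Bennequin number equal to the word
length. Proposition~\ref{prop:distinct} therefore conflicts with a
statement in the introduction to the arXiv version of \cite{EV}, that
a closed positive braid in the solid torus has only one Legendrian
representative of maximal Thurston--Bennequin number. For links, that
statement is already contradicted by the examples in
\cite[\S4.1]{Ru}. The $K_s$ show that it also fails for knots.

\end{document}
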